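\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\nb}{\bar\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Obstacle problems in sets with corners]{Optimal regularity for
vector-valued obstacle problems and mean curvature flow in sets with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R35, 35K87, 53E10}

\begin{abstract}
We study elliptic and parabolic obstacle problems for maps with values in a
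closed set $K\subset\R^m$. We prove that solutions have bounded second
derivatives if $K$ is locally diffeomorphic to convex cones. This covers all
convex polyhedra, all transversal intersections of smooth domains and the
positive semidefinite matrices. The conclusion fails for the intersection of two
solid paraboloids that are tangent at a single point. As an application, mean
curvature flow of arbitrary codimension in a locally conical set has a unique
$C^{1,1}$-solution for a short time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a map is driven by diffusion and by an exterior force, but has to
take its values in a given closed set. We ask how regular the map is if this set
has edges and corners, as happens as soon as two obstacles meet.

In the simplest setting we are given a closed convex set $K\subset\R^m$ and a
H\"older continuous force $f$, and we look for a map $u$ such that
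\begin{enumerate}
\item $u$ takes values in $K$,
\item $\partial_tu-\Delta u=f$ where $u$ lies in the interior of $K$,
\item $\partial_tu-\Delta u-f$ is an inner normal to $K$ at $u$ where $u$ lies
on $\partial K$.
\end{enumerate}
The stationary solutions are the minimisers of $\int\frac12|Du|^2-\la f,u\ra$
among maps into $K$.

For $m=1$ this is the classical obstacle problem. J. Frehse \cite{Fr} proved
that its solutions are of class $C^{1,1}$, and this is optimal. The regularity
theory for vector-valued variational inequalities was developed by
S. Hildebrandt and K.-O. Widman \cite{HW} and by F. Duzaar \cite{Du}, among
others. Here it is not hard to bound $\partial_tu-\Delta u$, and hence to bound
$D^2u$ in $L^p$ for all finite $p$. The difficulty is the endpoint $p=\infty$.

If $\partial K$ is smooth, the distance from $u$ to $\partial K$ solves a scalar
obstacle problem. In this case A. Figalli, S. Kim and H. Shahgholian \cite{FKS}
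obtained $C^{1,1}$-regularity for continuous energy minimising maps, and Y. Liu
\cite{Liu} showed that a boundary of class $C^{1,\alpha}$, $\alpha<1$, is not
enough. At a corner there is no such scalar problem. The best studied example is
the problem of $m$ membranes, where $K=\{y_1\ge\dots\ge y_m\}$. The
$W^{2,p}$-estimates of M. Chipot and G. Vergara-Caffarelli \cite{CV} for it were
improved to $C^{1,1}$-estimates only some thirty years later, by O. Savin and
H. Yu \cite{SY}. For its parabolic version, J. F. Rodrigues, L. Santos and
J. M. Urbano \cite{RSU} obtained $W^{2,1}_p$-estimates. To our knowledge the
endpoint has remained open for general polyhedra, for curved obstacles that
intersect, and for constraints on the eigenvalues of a matrix.

In this paper we prove the endpoint estimate for all of these constraints, in
the elliptic and in the parabolic case. Our only assumption is that every point
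of $K$ has a neighbourhood in which $K$ is diffeomorphic to a convex cone. We
also show that this assumption cannot be dropped at a single point, even if $K$
is convex and given by two quadratic inequalities. This is in contrast to the
scalar problem, in which finitely many smooth obstacles from below lead to a
$C^{1,1}$-solution however they intersect.

The estimate is flexible enough to apply to mean curvature flow. For
hypersurfaces, $C^{1,1}$-solutions of the flow with obstacles were constructed in
various settings by L. Almeida, A. Chambolle and M. Novaga \cite{ACN}, by
G. Mercier and M. Novaga \cite{MN}, and by M. Rupflin and O. Schn\"urer
\cite{RS}. We prove short time existence and uniqueness of $C^{1,1}$-solutions
for immersions of arbitrary codimension, where no comparison principle is
available, and we allow the admissible region to have corners.

The idea of the proof is as follows. After a change of coordinates in the
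target, $K$ is the product of a vector space and a cone that contains no line.
The components of $u$ along the vector space are controlled by the remaining
ones through linear theory. The remaining ones are all dominated by one
nonnegative function, so the Harnack inequality forces them to grow at most
quadratically. We may therefore rescale until the solution is at unit distance
from the vertex of the cone. There $K$ is less singular, and we conclude by
induction. The combination of quadratic growth and induction is modelled on
\cite{SY}, where the induction runs over the number of membranes.

We do not characterise the sets $K$ for which $C^{1,1}$-regularity holds, and we
do not treat mean curvature flow beyond singularities.

\section{Definition of constraints and solutions}

\begin{definition}[Inner normals]
Let $K\subset\R^m$ be closed and $y\in K$. We denote by $N_K(y)$ the set of all
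$\nu\in\R^m$ such that
\[\la\nu,y'-y\ra\ge-o(|y'-y|)\quad\text{as }K\ni y'\to y.\]
\end{definition}

If $K$ is convex, this is equivalent to $\la\nu,y'-y\ra\ge0$ for all $y'\in K$.
Under a local diffeomorphism $\Xi$ we have
\begin{equation}\label{eq:normals}
N_K(y)=D\Xi(y)^TN_{\Xi(K)}(\Xi(y)).
\end{equation}

\begin{definition}[Locally conical sets]\label{def:conical}
A closed set $K\subset\R^m$ is called conical at $y\in K$ if there are
\begin{enumerate}[(i)]
\item a number $d\in\{0,\dots,m\}$ and a closed convex cone $\Co\subset\R^d$
that contains no line,
\item a smooth diffeomorphism $\Xi$ from a neighbourhood $U$ of $y$ onto an open
subset of $\R^{m-d}\times\R^d$ with $\Xi(y)=0$,
\end{enumerate}
such that
\[\Xi(K\cap U)=\Xi(U)\cap\left(\R^{m-d}\times\Co\right).\]
We call $\Xi$ a chart and $d$ the depth of $y$. The set $K$ is called locally
conical if it is conical at each of its points.
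\end{definition}

For convex sets this is the notion of cone reducibility from optimisation
theory, see J. F. Bonnans and A. Shapiro \cite{BoS}. We do not require $K$ to be
convex or to have interior points.

\begin{remark}\label{rem:examples}
The following sets are locally conical.
\begin{enumerate}[(i)]
\item Convex polyhedra, with any number of faces meeting at a point. Here the
charts are affine.
\item Sets $\{g_1\ge0,\dots,g_k\ge0\}$ with smooth $g_j$, provided that at each
point of the set the gradients of those $g_j$ that vanish there are linearly
independent. More generally, properly embedded submanifolds with corners.
\item The positive semidefinite symmetric matrices. Near
$\left(\begin{smallmatrix}A_0&0\\0&0\end{smallmatrix}\right)$ with $A_0>0$, a
chart is given by
\[\begin{pmatrix}A&B\\B^T&E\end{pmatrix}\mapsto
\left(A-A_0,\;B,\;E-B^TA^{-1}B\right).\]
\item Circular cones, and products of locally conical sets.
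\end{enumerate}
\end{remark}

\begin{definition}[Variational inequality]\label{def:VI}
Let $K\subset\R^m$ be closed and convex, let $\Omega\subset\R^n\times\R$ be open
and let $f\in L^\infty_{\mathrm{loc}}(\Omega,\R^m)$. A map
$u\in H^1_{\mathrm{loc}}(\Omega,\R^m)$ with values in $K$ solves the variational
inequality with force $f$ if
\begin{equation}\label{eq:VI}
\int_\Omega\la\partial_tu-f,\varphi-u\ra+\la Du,D(\varphi-u)\ra\ge0
\end{equation}
for all $\varphi\colon\Omega\to K$ such that
$\varphi,D\varphi\in L^2_{\mathrm{loc}}$ and $\varphi-u$ has compact support.
\end{definition}

Here and below $D$ denotes spatial derivatives. We write $W^{2,1}_p$ for the
space of maps with $u,Du,D^2u,\partial_tu\in L^p$. Thus maps in $W^{2,1}_\infty$
are $C^{1,1}$ in space and Lipschitz in time.

\begin{definition}[Mean curvature flow in $K$]\label{def:MCF}
Let $K\subset\R^m$ be closed and let $M$ be a closed $n$-dimensional manifold. A
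map $F\colon M\times[0,T]\to K$ of class $W^{2,1}_\infty$ is called a mean
curvature flow in $K$ if every $F(\cdot,t)$ is an immersion and
\begin{equation}\label{eq:MCF}
(\partial_tF)^\perp-\vec H\in N_K(F)\quad\text{almost everywhere}.
\end{equation}
Here $\perp$ is the projection to the normal space of $F(\cdot,t)$ in $\R^m$ and
$\vec H$ is the mean curvature vector.
\end{definition}

\begin{remark}\label{rem:normal}
If a map into $K$ is differentiable at an interior point of its domain, then its
partial derivatives there are orthogonal to all inner normals of $K$. Hence
\eqref{eq:MCF} says that, almost everywhere, the submanifold moves by the part of
$\vec H$ that is orthogonal to $N_K(F)$, while the remaining part pushes against
the obstacle.
\end{remark}

\section{Main results and outline of the proof}

Our first result is

\begin{theorem}\label{thm:VI}
Let $K\subset\R^m$ be convex and locally conical and let $f$ be locally H\"older
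continuous. Then every solution of the variational inequality \eqref{eq:VI}
belongs to $W^{2,1}_{\infty,\mathrm{loc}}(\Omega)$. In particular, minimisers of
$\int\frac12|Du|^2-\la f,u\ra$ among maps into $K$ with given boundary values
are of class $C^{1,1}_{\mathrm{loc}}$.
\end{theorem}

\begin{remark}
The function $\frac12\max(x_1,0)^2$, with $K=[0,\infty)$ and $f=-1$, shows that
the second derivatives need not be continuous. Theorem \ref{thm:VI} contains the
regularity statement of \cite{SY} and extends it to the parabolic problem of $m$
membranes.
\end{remark}

The assumption on $K$ is needed.

\begin{theorem}\label{thm:example}
Let
\[K=\left\{(v,z)\in\R^4\times\R\colon z\ge|v|^2+|v_1v_2+v_3v_4|\right\}.\]
For all sufficiently small $R>0$, the minimiser $u=(v,z)\colon B_R\subset\R^3\to
K$ of
\[\int_{B_R}\tfrac12|Du|^2+2000\,z\]
with boundary values $(x_1,x_2,x_3,0,2|x|^2)$ is not of class $C^{1,1}$ in any
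neighbourhood of the origin.
\end{theorem}

This set $K$ is the intersection of two convex solid paraboloids. Their
boundaries are tangent at the origin and meet transversally everywhere else. So
$K$ is conical at all of its points but one.

For mean curvature flow we obtain

\begin{theorem}\label{thm:MCF}
Let $K\subset\R^m$ be locally conical and let $F_0\colon M\to K$ be a smooth
immersion of a closed manifold. Then there exist $T>0$ and a mean curvature flow
$F\in W^{2,1}_\infty(M\times(0,T))$ in $K$ with $F(\cdot,0)=F_0$. In particular,
its second fundamental form is bounded up to time $t=0$.

Any two mean curvature flows in $K$ with initial value $F_0$ agree up to a
time-dependent reparametrisation as long as both exist.
\end{theorem}

By Remark \ref{rem:examples} (ii) and Nash's embedding theorem, this includes
flows in compact Riemannian manifolds with boundary or corners.

We deduce Theorems \ref{thm:VI} and \ref{thm:MCF} from one a priori estimate. It
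is stated for a class of systems that is closed under rescaling and under
changes of coordinates in the target. We write $Q_r=B_r\times(-r^2,0]$ and
measure H\"older norms with respect to the parabolic distance. Throughout the
paper we fix
\[\alpha\in\left(0,\tfrac12\right],\qquad p=\frac{2(n+2)}\alpha,\qquad
L=\partial_t-a^{ij}D_iD_j.\]

\begin{definition}[$\Lambda$-solutions]\label{def:Lambda}
Let $\Lambda\ge1$. A map $u\in W^{2,1}_p(Q_1,\R^m)$ with values in $K$ is called
a $\Lambda$-solution in $K$ if
\begin{equation}\label{eq:system}
Lu=f+S\nu,\qquad\nu\in N_K(u)\qquad\text{almost everywhere in }Q_1,
\end{equation}
where the symmetric $n\times n$ matrix $a$, the $m\times m$ matrix $S$ and the
measurable maps $f$ and $\nu$ satisfy
\begin{enumerate}[(i)]
\item $\Lambda^{-1}I\le a\le\Lambda I$, \
$\la S\xi,\xi\ra\ge\Lambda^{-1}|\xi|^2$ \ and \
$\|a\|_{C^\alpha},\|S\|_{C^\alpha}\le\Lambda$,
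\item $|f|\le\Lambda$ \ and \ $|f(x,t)-f(x',t)|\le\Lambda|x-x'|^\alpha$,
\item $|u|\le\Lambda$ \ and \ $|\nu|\le\Lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:estimate}
If $K$ is locally conical, then every $\Lambda$-solution in $K$ satisfies
\[|D^2u|+|\partial_tu|\le C(n,\alpha,\Lambda,K)
\quad\text{almost everywhere in }Q_{1/2}.\]
\end{theorem}

We collect geometric and linear preliminaries in Section \ref{sec:notation}. The
quadratic growth estimate is derived in Section \ref{sec:growth}, and the
induction over the depth is carried out in Section \ref{sec:second}. To apply
Theorem \ref{thm:estimate} we need a bound on the reaction $\nu$ of the obstacle.
We obtain it for variational inequalities in Section \ref{sec:reaction} and, by
penalisation, for mean curvature flow in Section \ref{sec:approx}. The positive
results are then proved in Section \ref{sec:proofs}, and Theorem
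\ref{thm:example} in Section \ref{sec:example}.

\section{Notation, geometry of the constraint and linear estimates}
\label{sec:notation}

We begin with two properties of locally conical sets.

\begin{lemma}\label{lem:geometry}
Let $K$ be locally conical.
\begin{enumerate}[(i)]
\item The depth of $y\in K$ is the dimension of the span of $N_K(y)$. If
$\R^{m-d}\times\Co$ is the model of $K$ in a chart, then this model is itself
locally conical, and its points $(v,c)$ with $c\neq0$ have depth at most $d-1$.
Moreover, there is a linear function $\ell$ with $\ell(c)\ge|c|$ for all
$c\in\Co$.
\item For every compact set $Z\subset K$ there is $\rho\in(0,1]$ such that
\begin{equation}\label{eq:ball}
\la\nu,y'-y\ra\ge-\frac{|\nu|}{2\rho}\,|y'-y|^2
\quad\text{for all }y\in Z,\ \nu\in N_K(y),\ y'\in K.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\Co$ contains no line, its dual cone $\Co^*$ has interior points. A
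multiple of any of them gives $\ell$. The inner normals of $\R^{m-d}\times\Co$ at
$(v,c)$ form the set $\{0\}\times(\Co^*\cap c^\perp)$. Its span has dimension $d$
for $c=0$ and at most $d-1$ otherwise. Together with \eqref{eq:normals} this gives
the statements on the depth. The model is conical at all points near the origin,
because it is diffeomorphic to $K$ there. It is invariant under dilations, and
hence conical everywhere.

(ii) Let $y$ lie in a compact subset of the domain of a chart $\Xi$ and let $y'$
be close to $y$. Then $\nu=D\Xi(y)^T\mu$, where $|\mu|\le C|\nu|$ and, by
convexity of the model, $\la\mu,\Xi(y')-\Xi(y)\ra\ge0$. Taylor's formula gives
\eqref{eq:ball}. Covering $Z$ by finitely many charts, we obtain \eqref{eq:ball}
for $|y'-y|\le\delta$ with some $\delta>0$. For $|y'-y|\ge\delta$ it is trivial
once $2\rho\le\delta$.
\end{proof}

Let now $a$ satisfy Definition \ref{def:Lambda} (i). We use three standard facts
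about functions $\psi\in W^{2,1}_p(Q_1)$, see \cite[Chapter VII]{Lie}. The
constants depend on $n$, $\alpha$ and $\Lambda$.
\begin{enumerate}[(L1)]
\item \emph{Interior estimates.} The norms of $\psi$ in $W^{2,1}_p(Q_{1/2})$ and
of $\psi$ and $D\psi$ in $C^\alpha(Q_{1/2})$ are bounded by
$C(\|\psi\|_{L^\infty(Q_1)}+\|L\psi\|_{L^\infty(Q_1)})$.
\item \emph{Maximum principle.} If $L\psi\le0$ in a cylinder, then $\psi$ attains
its maximum on the parabolic boundary of that cylinder.
\item \emph{Harnack inequality} \cite{KS}. Let $k\ge1$ and $2kr\le1$. If
$\psi\ge0$ and $|L\psi|\le N$, then
\[\sup_{B_{kr}}\psi(\cdot,-r^2)\le C_k\left(\psi(0)+Nr^2\right).\]
\end{enumerate}

We call the origin a \emph{Lebesgue point} of $D^2u$ if there is a tensor,
denoted by $D^2u(0)$, such that $r^{-n-2}\int_{Q_r}|D^2u-D^2u(0)|\to0$ as
$r\to0$. Other points are treated by translation, and almost every point is a
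Lebesgue point. Since $u$ and $Du$ are continuous for $u\in W^{2,1}_p$, this
property is preserved if $u$ is composed with a smooth map, and the chain rule
holds for $D^2u(0)$. It is also preserved under parabolic rescaling.

The next lemma is a form of the pointwise Schauder estimate. We include its short
proof.

\begin{lemma}\label{lem:pointwise}
Let $z\in W^{2,1}_p(Q_1)$, let the origin be a Lebesgue point of $D^2z$ and put
$L_0=\partial_t-a^{ij}(0)D_iD_j$. Assume that one of the following conditions
holds for all $r\in(0,1]$.
\begin{enumerate}[(i)]
\item $|z|\le N$ in $Q_1$ and $r^{-n-2}\int_{Q_r}|L_0z|\le Nr^{\alpha/2}$.
\item $|z|\le Nr^2$ in $Q_r$.
\end{enumerate}
Then $|D^2z(0)|\le C(n,\alpha,\Lambda)N$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gaussian that solves the adjoint equation $L_0^*\Gamma=0$ for
$t<0$ and tends to $\delta_0$ as $t\nearrow0$. Let $\chi$ be a smooth function on
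$\{t\le0\}$ that equals $1$ on $Q_{1/2}$ and has compact support in $Q_1$. Put
$\chi_r(x,t)=\chi(x/r,t/r^2)$ and
\[\eta_r=-L_0^*(\chi_r\Gamma),\qquad k_r=(\chi_r-\chi_{r/2})\Gamma.\]
Both functions vanish near the origin and outside $Q_r$, and they vanish to
infinite order at $t=0$. So no boundary terms occur when we integrate by parts
against them. We have $\int\eta_r=1$ and, by scaling,
\[|\eta_r|+r^2|D^2\eta_r|+|D^2k_r|\le Cr^{-n-2}.\]
Therefore
\[\omega(r):=\int\eta_r\,D^2z=\int z\,D^2\eta_r\]
tends to $D^2z(0)$ as $r\to0$, and $|\omega(r)|\le Cr^{-2}\sup_{Q_r}|z|$. This
settles case (ii). In case (i) we have $|\omega(1)|\le CN$ and
\[|\omega(r/2)-\omega(r)|=\left|\int L_0^*k_r\,D^2z\right|
=\left|\int D^2k_r\,L_0z\right|\le CNr^{\alpha/2}.\]
Summing over $r=2^{-j}$ gives the claim.
\end{proof}

\section{Estimates on the growth of nonnegative functions}\label{sec:growth}

In the elliptic case the following lemma is immediate from the Harnack
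inequality. In the parabolic case that inequality only controls earlier times, so
we combine it with a barrier.

\begin{lemma}\label{lem:growth}
Let $\psi\in W^{2,1}_p(Q_1)$ satisfy $0\le\psi\le N$ and $|L\psi|\le N$ for some
$N>0$. Then
\[\sup_{Q_r}\psi\le C(n,\alpha,\Lambda)\left(\psi(0)+Nr^2\right)
\quad\text{for all }r\in(0,1].\]
\end{lemma}

\begin{proof}
Put $s(r)=\sup_{Q_r}\psi$, $A=(2n+4)\Lambda$ and $k=\sqrt2\,(1+A)$. Let
$r\le1/(2k)$. On the cylinder $B_{kr}\times(-r^2,0]$, the function
$q=|x|^2+A(t+r^2)$ satisfies
\[L(q^2)=2q\,(A-2\tr a)-8a^{ij}x_ix_j\ge0.\]
On the lateral boundary we have $q^2\ge(kr)^4$ and $\psi\le s(kr)$. On the bottom
we use (L3). Then (L2) gives
\[\psi\le C_k\left(\psi(0)+Nr^2\right)+N(t+r^2)+\frac{s(kr)}{(kr)^4}\,q^2\]
in this cylinder. As $q\le(1+A)r^2$ in $Q_r$, we conclude that
\[s(r)\le(C_k+1)\left(\psi(0)+Nr^2\right)+\frac1{2k^2}\,s(kr).\]
Hence $\theta(r)=s(r)/(\psi(0)+Nr^2)$ satisfies
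$\theta(r)\le C_k+1+\frac12\theta(kr)$ for $r\le1/(2k)$. For $r\ge1/(2k)$ we have
$\theta(r)\le4k^2$. Iteration yields $\theta\le2(C_k+1)+4k^2$.
\end{proof}

\section{Controlling the second derivatives}\label{sec:second}

We first treat the directions in which the model of $K$ is invariant under
translations.

\begin{lemma}\label{lem:free}
Let $(v,w)$ be a $\Lambda$-solution in $\R^{m-d}\times\Co$ whose norm in
$W^{2,1}_p(Q_1)$ is at most $\Lambda$, and let the origin be a Lebesgue point of
its second derivatives. Then
\[|D^2v(0)|\le C\left(1+|D^2w(0)|\right),\qquad C=C(n,m,\alpha,\Lambda).\]
\end{lemma}

\begin{proof}
The reaction has the form $\nu=(0,\mu)$ with $\mu\in N_\Co(w)$. In block
notation, \eqref{eq:system} reads
\begin{equation}\label{eq:blocks}
Lv=f_1+S_{12}\,\mu,\qquad Lw=f_2+S_{22}\,\mu.
\end{equation}
The block $S_{22}$ is invertible, with $|S_{22}^{-1}\xi|\le\Lambda|\xi|$. So
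$J=S_{12}S_{22}^{-1}$ is bounded in $C^\alpha$, and
\[Lv=h+J\,Lw,\qquad h=f_1-Jf_2.\]
Here $Lw$ and $h$ are bounded and $h$ is uniformly H\"older continuous in $x$.
(For $d=0$ there is no $w$, and $h=f$.) We set
\[z=v-J(0)\,w-\int_0^th(0,s)\,ds.\]
Then $z$ is bounded in $L^\infty(Q_1)$ and in $W^{2,1}_p(Q_1)$, and
\[L_0z=h(x,t)-h(0,t)+(J-J(0))\,Lw+\left(a^{ij}-a^{ij}(0)\right)D_iD_jz.\]
Thus $|L_0z|\le Cr^\alpha(1+|D^2z|)$ in $Q_r$. By H\"older's inequality and the
choice of $p$,
\[r^{-n-2}\int_{Q_r}|L_0z|\le Cr^{\alpha-(n+2)/p}=Cr^{\alpha/2}.\]
Lemma \ref{lem:pointwise} (i) now gives $|D^2v(0)-J(0)D^2w(0)|\le C$.
\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop:main}
Let $K\subset\R^m$ be locally conical and let $Z\subset K$ be compact. There is a
constant $C=C(n,\alpha,\Lambda,K,Z)$ with the following property. If $u$ is a
$\Lambda$-solution in $K$ with $u(0)\in Z$ and the origin is a Lebesgue point of
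$D^2u$, then
\[|D^2u(0)|\le C.\]
\end{proposition}

\begin{proof}
We use induction on the largest depth $d_*$ of a point of $Z$, for all $K$, $Z$
and $\Lambda$ simultaneously. The argument below uses the induction hypothesis
only if $d_*\ge1$, so it also covers the case $d_*=0$.

Let $y\in Z$ have depth $d\le d_*$ and let $\Xi\colon U\to\R^m$ be a chart at $y$
with model $P=\R^{m-d}\times\Co$. Choose $\delta>0$ such that
$\overline{B_{2\delta}(y)}\subset U$ and $|\Xi|\le1$ on this ball. Finitely many
of the balls $B_\delta(y)$ cover $Z$, so we may assume that $u(0)\in B_\delta(y)$.
From now on, constants may depend on $n$, $\alpha$, $\Lambda$, $\delta$ and the
chart, but not on $u$.

\emph{Step 1: passing to the model.} By (L1), $u$ and $Du$ are bounded in
$C^\alpha(Q_{1/2})$. So there is a constant $r_0\in(0,\frac12]$ with
$u(Q_{r_0})\subset B_{2\delta}(y)$. On $Q_1$ we define
\[(v,w)(x,t)=\Xi\left(u(r_0x,r_0^2t)\right).\]
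By the chain rule and \eqref{eq:normals}, this map solves \eqref{eq:system} in $P$
with the rescaled coefficients $a$ and with $f$, $S$ and $\nu$ replaced by
\[r_0^2\left(D\Xi\,f-a^{ij}D^2\Xi(D_iu,D_ju)\right),\qquad
D\Xi\,S\,D\Xi^T,\qquad r_0^2\,(D\Xi^T)^{-1}\nu.\]
Hence $(v,w)$ satisfies the assumptions of Lemma \ref{lem:free} with some constant
$\Lambda_1$ in place of $\Lambda$. We use the notation \eqref{eq:blocks} for its
equation. By Lemma \ref{lem:free} and the chain rule for $\Xi^{-1}$, it remains to
bound $|D^2w(0)|$. In particular we are done if $d=0$.

\emph{Step 2: quadratic growth.} Let $\ell$ be as in Lemma \ref{lem:geometry} (i).
The function $\psi=\ell(w)$ satisfies $|w|\le\psi\le C|w|$ and $|L\psi|\le C$.
Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:growth}
\sup_{Q_r}|w|\le C\left(|w(0)|+r^2\right)\quad\text{for all }r\in(0,1].
\end{equation}
If $w(0)=0$, we are done by Lemma \ref{lem:pointwise} (ii).

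\emph{Step 3: moving away from the vertex.} Otherwise we put
$r=|w(0)|^{1/2}\in(0,1]$ and
\[\hat w(x,t)=r^{-2}w(rx,r^2t).\]
Then $\hat w$ takes values in $\Co$, and $|\hat w(0)|=1$. By \eqref{eq:growth},
$|\hat w|\le C$ in $Q_1$. The second equation in \eqref{eq:blocks} holds for
$\hat w$ if $a$, $f_2$, $S_{22}$ and $\mu$ are evaluated at $(rx,r^2t)$. This does
not increase any of their norms. Since $\Co$ is a cone, $N_\Co(c)=N_\Co(r^{-2}c)$.
Therefore $(0,\hat w)$ is a $\Lambda_2$-solution in $P$, with force $(0,f_2)$,
block diagonal matrix $\operatorname{diag}(I,S_{22})$ and reaction $(0,\mu)$. The
constant $\Lambda_2$ does not depend on $r$.

The value of this solution at the origin lies in the compact set
\[Z'=\{0\}\times\{c\in\Co\colon|c|=1\}.\]
By Lemma \ref{lem:geometry} (i), $P$ is locally conical and all points of $Z'$
have depth at most $d-1<d_*$. The induction hypothesis for $P$, $Z'$ and
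$\Lambda_2$ yields $|D^2w(0)|=|D^2\hat w(0)|\le C$.
\end{proof}

\section{Bounds on the reaction of a convex obstacle}\label{sec:reaction}

The following lemma is classical in nature. Its proof is a version of the
approximation argument of H. Brezis and G. Stampacchia \cite{BrS}.

\begin{lemma}\label{lem:reaction}
Let $K$ be any closed convex set and let $u$ solve \eqref{eq:VI} with a bounded
force $f$. Then $u\in W^{2,1}_{q,\mathrm{loc}}(\Omega)$ for all $q<\infty$, and
almost everywhere
\[|\partial_tu-\Delta u|\le\|f\|_{L^\infty},\qquad
\partial_tu-\Delta u-f\in N_K(u).\]
\end{lemma}

\begin{proof}
Let $Q=B\times(t_1,t_2)\Subset\Omega$ be a cylinder, let $N>\|f\|_{L^\infty}$ and
let $\eps>0$. Since $(\partial_t-\Delta)u\in L^2(t_1,t_2;H^{-1}(B))$, there is a
weak solution $w\in L^2(t_1,t_2;H^1_0(B))$ of
\[(\partial_t-\Delta)(u+w)=-c\,w,\qquad c=\frac N{\max(|w|,\eps)},\qquad
w(\cdot,t_1)=0.\]
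Note that the right-hand side is a bounded Lipschitz function of $w$.

Let $\ell$ be an affine function that is nonnegative on $K$. Then $h=\ell(u+w)$
solves $(\partial_t-\Delta+c)h=c\,\ell(u)\ge0$ and has nonnegative initial and
boundary values. So $h\ge0$ by the weak maximum principle. As $K$ is a countable
intersection of halfspaces, $u+w$ takes values in $K$.

We extend $w$ by zero and insert $\varphi=u+w$ into \eqref{eq:VI}. Adding the
inequality $\int_Q\la(\partial_t-\Delta)w,w\ra\ge0$, we obtain
$\int_Q\la cw+f,w\ra\le0$. Since $c|w|^2\ge N(|w|-\eps)$, this gives
\[\left(N-\|f\|_{L^\infty}\right)\int_Q|w|\le N\eps|Q|.\]
Thus $w\to0$ in $L^1$ as $\eps\to0$, while $|(\partial_t-\Delta)(u+w)|\le N$. It
follows that $|(\partial_t-\Delta)u|\le N$, and we let
$N\searrow\|f\|_{L^\infty}$. Linear theory gives
$u\in W^{2,1}_{q,\mathrm{loc}}$. Finally we insert $\varphi=u+\zeta\,(y-u)$ into
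\eqref{eq:VI}, where $0\le\zeta\le1$ is a cut-off function and $y$ runs through a
countable dense subset of $K$. This shows that $\partial_tu-\Delta u-f$ is an
inner normal almost everywhere.
\end{proof}

\section{Existence of approximate flows}\label{sec:approx}

Let $K$ and $F_0$ be as in Theorem \ref{thm:MCF} and take $\alpha=\frac12$. We fix
a smooth background metric on $M$, with connection $\nb$. For a family of
immersions $F$ with induced metrics $g$ we write
\[L_F=\partial_t-g^{ij}\nb_i\nb_j,\qquad\text{so that}\qquad
(L_FF)^\perp=(\partial_tF)^\perp-\vec H.\]
Prescribing all of $L_FF$ fixes the parametrisation, as in the method of
D. DeTurck \cite{DT}. As in \cite{RS}, we use a penalty that depends on the
Euclidean distance to the admissible region, and we bound the depth of penetration
by a comparison argument.

Let $\rho$ be given by Lemma \ref{lem:geometry} (ii) for
$Z=\{y\in K\colon\dist(y,F_0(M))\le1\}$, and let $V$ be the closed
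$\rho/2$-neighbourhood of $F_0(M)$ in $\R^m$. Let $y,y'\in K$ be nearest points to
$z,z'\in V$. Then $y,y'\in Z$, and $y-z$ and $y'-z'$ are inner normals of length
at most $\rho/2$. Adding the two inequalities \eqref{eq:ball} for these normals
gives
\[\tfrac12|y'-y|^2\le\la z'-z,y'-y\ra.\]
So the nearest point projection $\pi\colon V\to K$ is well defined and Lipschitz.
For $\eps>0$ we define the Lipschitz vector field
\[\beta_\eps(z)=\frac{4n}\rho\cdot\frac{\pi(z)-z}{\max(\eps,|\pi(z)-z|)}
\in N_K(\pi(z)),\qquad z\in V.\]

\begin{proposition}\label{prop:approx}
There are $T>0$ and $C<\infty$ such that for every $\eps>0$ there is a family of
immersions $F_\eps\colon M\times[0,T]\to V$ with
\[L_{F_\eps}F_\eps=\beta_\eps(F_\eps),\qquad F_\eps(\cdot,0)=F_0.\]
The induced metrics are uniformly equivalent to the background metric,
independently of $\eps$, and
\[\|F_\eps\|_{W^{2,1}_p(M\times(0,T))}\le C,\qquad\dist(F_\eps,K)<\eps.\]
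\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of maps $G\colon M\times[0,T]\to\R^m$ such that $G$
and $\nb G$ are continuous and $|G-F_0|+|\nb(G-F_0)|\le\eta$. For small
$\eta\le\rho/2$, such maps are families of uniformly nondegenerate immersions into
$V$.

By linear $L^p$-theory \cite[Chapter VII]{Lie}, $L_{F_0}$ is an isomorphism from
the maps in $W^{2,1}_p$ with initial value zero onto $L^p$. The norm of its inverse
is bounded independently of $T\le1$. If we fix $\eta$ small enough, the same holds
for all $L_G$ with $G\in\mathcal X$, by a Neumann series. For $G\in\mathcal X$ we
solve
\[L_Gv=\beta_\eps(G)-L_GF_0,\qquad v(\cdot,0)=0.\]
The right-hand side is bounded independently of $\eps$ and $G$, so
$\|v\|_{W^{2,1}_p}\le CT^{1/p}$. We extend $v$ by zero to negative times. The
Sobolev embedding then bounds $v$ and $\nb v$ in $C^\alpha$ by $CT^{1/p}$. Hence,
for some $T>0$ that does not depend on $\eps$, the assignment $G\mapsto F_0+v$ is a
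compact continuous map of the closed convex set $\mathcal X$ into itself.
Schauder's fixed point theorem provides $F=F_\eps$. By linear Schauder theory, $F$
is a classical solution for $t>0$.

Suppose that $\dist(F,K)$ attains a maximum $d_0\ge\eps$ at $(x_0,t_0)$. Then
$t_0>0$ and $d_0\le\rho/2$. Write $F(x_0,t_0)=y+d_0e$ with $y=\pi(F(x_0,t_0))$, and
put $o=y+\rho e$. By \eqref{eq:ball} with $\nu=-e$, the open ball $B_\rho(o)$ is
disjoint from $K$. Thus
\[|F-o|\ge\rho-\dist(F,K)\ge\rho-d_0,\]
with equality at $(x_0,t_0)$. At this minimum of $|F-o|^2$ we have
$\beta_\eps(F)=-\frac{4n}\rho e$, and therefore
\[0\ge L_F\left(\tfrac12|F-o|^2\right)=\la F-o,\beta_\eps(F)\ra-n
=(\rho-d_0)\frac{4n}\rho-n\ge n.\]
This contradiction shows that $\dist(F,K)<\eps$.
\end{proof}

\section{Proofs of the regularity and existence results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
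Let $(x_0,t_0)\in Q_{1/2}$ be a Lebesgue point of $D^2u$. The map
$u(x_0+x/2,t_0+t/4)$ is again a $\Lambda$-solution in $K$. Proposition
\ref{prop:main} with $Z=K\cap\overline{B_\Lambda}$ bounds $|D^2u(x_0,t_0)|$. The
bound on $\partial_tu$ then follows from \eqref{eq:system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VI}]
By Lemma \ref{lem:reaction}, the restriction of $u$ to a small cylinder is, after
rescaling, a $\Lambda$-solution with $a=I$ and $S=I$, for suitable $\alpha$ and
$\Lambda$. So Theorem \ref{thm:estimate} applies. Minimisers are time-independent
solutions of \eqref{eq:VI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MCF}]
\emph{Existence.} Along a sequence $\eps\to0$, the maps $F_\eps$ of Proposition
\ref{prop:approx} converge weakly in $W^{2,1}_p$, and uniformly together with
their spatial derivatives. The limit $F$ is a family of immersions into $K$ with
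initial value $F_0$. We may assume that $\beta_\eps(F_\eps)$ converges
weakly-$*$ in $L^\infty$ to some $\nu$. Then $L_FF=\nu$. For every $y'\in K$,
\eqref{eq:ball} gives
\[\la\beta_\eps(F_\eps),y'-\pi(F_\eps)\ra\ge-\frac{2n}{\rho^2}\,
|y'-\pi(F_\eps)|^2.\]
As $\pi(F_\eps)\to F$ uniformly, this inequality passes to the limit almost
everywhere, for all $y'$ in a countable dense subset of $K$. Hence
$\nu\in N_K(F)$. By Remark \ref{rem:normal}, $\nu$ is normal to $F(\cdot,t)$.
Taking the normal part of $L_FF=\nu$ gives \eqref{eq:MCF}.

\emph{Regularity.} We set $F(\cdot,t)=F_0$ and $\nu=0$ for $t<0$. The extended map
is still in $W^{2,1}_p$. In local coordinates on $M$ it solves \eqref{eq:system}
with $S=I$, with $a^{ij}=g^{ij}\in C^\alpha$ and with
\[f=-g^{ij}\bar\Gamma^k_{ij}D_kF\quad\text{for }t>0,\qquad
f=-g^{ij}D_iD_jF_0\quad\text{for }t<0.\]
This force is bounded and uniformly H\"older continuous in $x$, which is all that
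Definition \ref{def:Lambda} requires. Theorem \ref{thm:estimate}, applied on
finitely many small cylinders, shows that $F\in W^{2,1}_\infty(M\times(0,T))$.

\emph{Uniqueness.} Let $F$ and $\tilde F$ be mean curvature flows in $K$ on
$[0,T]$ that agree up to reparametrisation at a time $t_0$. It suffices to show
that they continue to do so on $[t_0,t_0+\delta]\cap[0,T]$, where $\delta>0$ does
not depend on $t_0$.

The immersions $F(\cdot,t)$ are uniformly nondegenerate and uniformly bounded in
$C^{1,1}$. By mollifying $F(\cdot,t_0)$ we therefore find a smooth immersion $G$
that is as close to it in $C^1$ as we wish and has a tubular neighbourhood of
uniform width. The positions and tangent planes of both flows are uniformly
continuous in time. So we can use the local nearest point projections to $G$ to
reparametrise both flows, on a time interval of uniform length $\delta$, as normal
graphs over $G$ whose tangent planes are close to those of $G$. This preserves
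\eqref{eq:MCF} and the class $W^{2,1}_\infty$. We keep the notation $F$ and
$\tilde F$. Then $w=F-\tilde F$ is normal to $G$ and vanishes at time $t_0$.

Let $\Pi$ be the projection to the normal space of $F$. It is a smooth function of
$\nb F$. As $w$ is normal to $G$, the part of $\nb w$ tangential to $G$ is bounded
by $C|w|$. Hence, with some $c>0$,
\begin{equation}\label{eq:coercive}
|\Pi w|^2\ge c|w|^2,\qquad|\Pi\nb w|^2\ge c|\nb w|^2-C|w|^2.
\end{equation}
We have $\Pi L_FF=\nu$ and $\tilde\Pi L_{\tilde F}\tilde F=\tilde\nu$ with bounded
inner normals $\nu$ and $\tilde\nu$. By \eqref{eq:ball},
$\la\nu-\tilde\nu,w\ra\le C|w|^2$. Subtracting the two equations and using
$\tilde F\in W^{2,1}_\infty$, we get
\begin{equation}\label{eq:difference}
\la L_Fw,\Pi w\ra\le C\left(|w|^2+|w||\nb w|\right).
\end{equation}
Consider $E(t)=\frac12\int_M\la\Pi w,w\ra$, where we integrate with respect to the
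background metric. Its derivative is
\[E'=\int_M\la\partial_tw,\Pi w\ra+\tfrac12\int_M\la(\partial_t\Pi)w,w\ra.\]
The term $\partial_t\Pi$ is linear in $\nb\partial_tF$, with coefficients that are
Lipschitz in space. After one integration by parts, the last integral is thus
bounded by $C\int_M(|w|^2+|w||\nb w|)$. In time-integrated form this is justified
by replacing $F$ in the definition of $\Pi$ by smooth approximations that are
bounded in $W^{2,1}_\infty$. We now insert \eqref{eq:difference}, integrate the
second order term by parts and use \eqref{eq:coercive}. This gives
\[E'\le-c\int_M|\nb w|^2+C\int_M\left(|w|^2+|w||\nb w|\right)\le CE.\]
Since $E(t_0)=0$, Gronwall's inequality shows that $w=0$.
\end{proof}

\section{Two tangent obstacles: failure of the estimate}\label{sec:example}

We finally prove Theorem \ref{thm:example}. Near a point $(0,0,\tau)$ the solution
touches one paraboloid in two opposite quadrants around the $x_3$-axis, and the
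other paraboloid in the remaining two. The normals of the two paraboloids differ
by an angle of order $\tau$. So $\Delta v_4$ has the sign of $x_1x_2$ and does not
decay towards the axis, which produces a logarithm. Cross-shaped right-hand sides
are a familiar cause of unbounded second derivatives, compare J. Andersson and
G. S. Weiss \cite{AW} for the unstable obstacle problem and G. Aleksanyan
\cite{Al} for optimal switching.

\begin{proof}[Proof of Theorem \ref{thm:example}]
We write $N=2000$, $q(v)=v_1v_2+v_3v_4$ and $u_0=(x,0,2|x|^2)$. The functions
$|v|^2\pm q(v)$ are convex, so $K$ is convex. Since $u_0$ takes values in $K$,
there is a unique minimiser $u=(v,z)$.

\emph{Step 1: first properties.} By Lemma \ref{lem:reaction} we have
$|\Delta u|\le N$ and
\begin{equation}\label{eq:EL}
\Delta u=Ne_5-\nu,\qquad\nu\in N_K(u).
\end{equation}
As $u-u_0$ vanishes on $\partial B_R$, it follows that $u\in C^1(\overline{B_R})$
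and $|D(u-u_0)|\le CR$. We take $R\le\frac14$ so small that
$|D(u-u_0)|\le\frac1{10}$ in the Hilbert--Schmidt norm. Then $|Dv|^2\le4$.

For $i=1,2,3$, the problem is invariant under the simultaneous change of the signs
of $x_i$, $v_i$ and $v_4$. By uniqueness, $v_i$ and $v_4$ are odd in $x_i$. In
particular
\begin{equation}\label{eq:linear}
\tfrac9{10}\le\frac{v_i}{x_i}\le\tfrac{11}{10}\quad(i=1,2,3),
\qquad|v|\le\tfrac{11}{10}|x|.
\end{equation}
We put $\sigma=q(v)$ and $\zeta=z-|v|^2$, so that $\zeta\ge|\sigma|$. On the open
set $\{\zeta>|\sigma|\}$ we have $\Delta v=0$ and $\Delta z=N$, and hence
\begin{equation}\label{eq:sub}
\Delta\zeta\ge N-8,\qquad\Delta(\zeta-\sigma)\ge N-12.
\end{equation}
By \eqref{eq:linear}, $|\sigma|\le|x|^2$. So $\zeta-2|x|^2$ is subharmonic where it
is positive. It is nonpositive on $\partial B_R$, and therefore $\zeta\le2|x|^2$ in
$B_R$.

\emph{Step 2: consequences of a bound on $D^2v_4$.} Suppose that $|D^2v_4|\le A$
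almost everywhere near the origin. Since $v_4$ vanishes on the planes $\{x_1=0\}$
and $\{x_2=0\}$, we can choose $\tau\in(0,R/2)$ with $A\tau\le\frac1{10}$ such that
\begin{equation}\label{eq:v4}
|v_4|\le A|x_1x_2|\quad\text{in }B_{2\tau}.
\end{equation}
Let $x_*=(0,0,\tau)$. By \eqref{eq:linear} and \eqref{eq:v4},
\begin{equation}\label{eq:sign}
\tfrac12\le\frac\sigma{x_1x_2}\le2\ \text{ in }B_\tau(x_*),\qquad
v_3+2v_4\ge\frac\tau4\ \text{ in }B_{\tau/2}(x_*).
\end{equation}
In particular $|\sigma|\le|x-x_*|^2$ in $B_\tau(x_*)$. By \eqref{eq:sub}, the
function $\zeta-8|x-x_*|^2$ is thus subharmonic where it is positive. By Step 1 it
is nonpositive on $\partial B_\tau(x_*)$. Hence
\begin{equation}\label{eq:zeta}
\zeta\le8|x-x_*|^2\quad\text{in }B_\tau(x_*).
\end{equation}

\emph{Step 3: the contact set contains a cone.} We claim that $\zeta=\sigma$ in the
open set
\[\Sigma=\left\{x\in B_{\tau/2}(x_*)\colon x_1,x_2>\tfrac14|x-x_*|\right\}.\]
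This follows from the usual nondegeneracy argument, see L. Caffarelli \cite{Ca}.
Let $x\in\Sigma$ and $r=\frac14|x-x_*|$. On the closure of $B_r(x)$ we have
$\sigma>0$ by \eqref{eq:sign}, and $0\le\zeta-\sigma\le200r^2$ by \eqref{eq:zeta}.
By \eqref{eq:sub}, the function
\[\zeta-\sigma-\frac{N-12}6\,|\cdot-x|^2\]
is subharmonic where it is positive in $B_r(x)$. It is negative on
$\partial B_r(x)$, because $(N-12)/6>200$. So it is nonpositive at $x$, which
proves the claim.

\emph{Step 4: the contradiction.} Put $\Phi(v)=|v|^2+q(v)$. Where $\sigma>0$, only
the constraint $z\ge\Phi(v)$ can be active. There \eqref{eq:EL} reads
\[\Delta v=\lambda\,D\Phi(v),\qquad\Delta z=N-\lambda,\qquad\lambda\ge0,\]
and in particular $\Delta v_4=\lambda\,(v_3+2v_4)$. In $\Sigma$ we have
$z=\Phi(v)$. Since $|D\Phi(v)|\le3|v|\le1$, this gives
\[N-\lambda=\lambda|D\Phi(v)|^2+\sum_iD^2\Phi(D_iv,D_iv)\le\lambda+12,\]
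so $\lambda\ge1$ in $\Sigma$. Using \eqref{eq:sign} and the symmetries of $v_4$, we
conclude that almost everywhere
\[x_1x_2\,\Delta v_4\ge0\ \text{ in }B_{\tau/2}(x_*),\qquad
x_1x_2\,\Delta v_4\ge\frac\tau{64}\,|x-x_*|^2\ \text{ in }\Sigma.\]

Now consider
\[I(r)=r^{-6}\int_{\partial B_r(x_*)}x_1x_2\,v_4,\qquad0<r<\frac\tau2.\]
By \eqref{eq:v4}, $I$ is bounded. On the other hand, $x_1x_2$ is harmonic and
homogeneous of degree two about $x_*$. Green's formula therefore gives
\[I'(r)=r^{-6}\int_{B_r(x_*)}x_1x_2\,\Delta v_4\ge\frac{c\,\tau}r\]
with an absolute constant $c>0$. Hence $I(r)\to-\infty$ as $r\to0$. This
contradiction shows that $D^2v_4$ is unbounded in every neighbourhood of the
origin.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Aleksanyan, \emph{Optimal regularity in the optimal switching
problem}, arXiv:1410.1736.

\bibitem{ACN} L. Almeida, A. Chambolle, and M. Novaga, \emph{Mean curvature flow
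with obstacles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012),
667--681.

\bibitem{AW} J. Andersson and G. S. Weiss, \emph{Cross-shaped and degenerate
singularities in an unstable elliptic free boundary problem}, J. Differential
Equations \textbf{228} (2006), 633--640.

\bibitem{BoS} J. F. Bonnans and A. Shapiro, \emph{Perturbation analysis of
optimization problems}, Springer, New York, 2000.

\bibitem{BrS} H. Brezis and G. Stampacchia, \emph{Sur la r\'egularit\'e de la
solution d'in\'equations elliptiques}, Bull. Soc. Math. France \textbf{96} (1968),
153--180.

\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier
Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CV} M. Chipot and G. Vergara-Caffarelli, \emph{The $N$-membranes problem},
Appl. Math. Optim. \textbf{13} (1985), 231--249.

\bibitem{DT} D. M. DeTurck, \emph{Deforming metrics in the direction of their Ricci
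tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Du} F. Duzaar, \emph{Variational inequalities and harmonic mappings},
J. Reine Angew. Math. \textbf{374} (1987), 39--60.

\bibitem{FKS} A. Figalli, S. Kim, and H. Shahgholian, \emph{Constraint maps with
free boundaries: the obstacle case}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{Fr} J. Frehse, \emph{On the regularity of the solution of a second order
variational inequality}, Boll. Un. Mat. Ital. (4) \textbf{6} (1972), 312--315.

\bibitem{HW} S. Hildebrandt and K.-O. Widman, \emph{Variational inequalities for
vector-valued functions}, J. Reine Angew. Math. \textbf{309} (1979), 191--220.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions
of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{44} (1980), 161--175.

\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential
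equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Liu} Y. Liu, \emph{The sharp $C^{1,1}$ target threshold for minimizing
constraint maps}, arXiv:2609.08952.

\bibitem{MN} G. Mercier and M. Novaga, \emph{Mean curvature flow with obstacles:
existence, uniqueness and regularity of solutions}, Interfaces Free Bound.
\textbf{17} (2015), 399--426.

\bibitem{RSU} J. F. Rodrigues, L. Santos, and J. M. Urbano, \emph{The nonlinear
$N$-membranes evolution problem}, arXiv:0812.1646.

\bibitem{RS} M. Rupflin and O. C. Schn\"urer, \emph{Weak solutions to mean
curvature flow respecting obstacles I: the graphical case}, arXiv:1409.7529.

\bibitem{SY} O. Savin and H. Yu, \emph{On the multiple membranes problem},
J. Funct. Anal. \textbf{277} (2019), 1581--1602.

\end{thebibliography}

\end{document}
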